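# Sharp $L^p$ Hardy–Leray inequalities for curl-free fields in every dimension, with an exact symmetry-breaking threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamamoto and Takahashi found the sharp weighted $L^2$ Hardy–Leray inequality for curl-free fields on $\mathbb R^N$. We find the sharp $L^p$ constant for all $N\ge2$ and $1\le p<\infty$, outside an explicit bounded set of weights. This settles the unweighted inequality for $N\ge p\max(3,p+1)$, a range that is asymptotically optimal to within 3%. For every $N$ and all sufficiently large $p$, we determine exactly where radial symmetry breaks for weights below the critical one. No exact transition was known for $p\ne2$, even in the plane.

## 1. Results

Let $N\ge2$, $1\le p<\infty$ and $\gamma\in\mathbb R$. Let $H=H(N,p,\gamma)$ be the best constant in

$$\int_{\mathbb R^N}|\nabla u|^p|x|^{p\gamma}dx\ \ge\ H\int_{\mathbb R^N}|u|^p|x|^{p(\gamma-1)}dx. \tag{1}$$

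Here $u\in C_c^\infty(\mathbb R^N;\mathbb R^N)$ is curl-free, the right-hand integral is finite, and matrices carry the Frobenius norm. Throughout,

$$n=N-1,\qquad q=p-2,\qquad \beta=\gamma-1+\frac Np,\qquad k=1-\beta,\qquad R=\beta^2+n .$$

Radial fields give $H\le R^{p/2}$. Strict inequality is called *symmetry breaking*.

### Previous results

**The case $p=2$.** Hamamoto and Takahashi [HT] proved that $H=R$ if $(\beta+1)^2\ge N+1$, and that $H=\beta^2(k^2+3n)/(k^2+n)$ otherwise. The planar case is due to Costin and Maz'ya [CM]. Remainder terms and Caffarelli–Kohn–Nirenberg versions in $L^2$ appear in [HT2, CFL, DN].

**The case $N=2$, $p\neq2$.** This is Maz'ya's Problem 3.11 in [M]. Shaimerdenov and Yessirkegenov [SY] and Das [D] found the asymptotics of $H$ as $\beta\to0$ and gave criteria for symmetry breaking. They also proved $H=R^{p/2}$ on two rays. For large $p$, these rays are
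$$\beta\le-(1+\sqrt2)p+O(1)\qquad\text{and}\qquad \beta\ge(\sqrt2-1)p+O(1). \tag{2}$$
Both papers leave the exact transition open for $p\ne2$.

I know of no earlier determination of $H$ for $N\ge3$ and $p\ne2$.

### New results

For $\beta\ne0$ put $\mu=-N/(p\beta)$ and
$$G_0=2R-4q\Big(1+\frac Np\Big)-(\beta-2\mu-p+1)^2,\qquad G_1=2R-(\beta-p\mu-1)^2 .$$

**Theorem 1.** *Let $N\ge2$ and $1\le p<\infty$. If $G_0,G_1\ge0$ and $\sqrt{G_0}+\sqrt{G_1}\ge|q(1+\mu)|$, then*
$$H=(\beta^2+N-1)^{p/2}.$$
*In particular, this holds whenever $|\beta|\ge3(p+\sqrt N)$.*

**Theorem 2.** *If $1\le p<\infty$ and $N\ge p\max(3,p+1)$, then every $\phi\in C_c^\infty(\mathbb R^N)$ satisfies*
$$\int|D^2\phi|^p\,dx\ \ge\ \Big[\Big(\frac{N-p}{p}\Big)^2+N-1\Big]^{p/2}\int\frac{|\nabla\phi|^p}{|x|^p}\,dx,$$
*and the constant is sharp. For all large $p$, this inequality is false in dimension $N=\lceil0.97p^2\rceil$.*

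For example, the sharp constant for $p=1$ is $\sqrt{N(N-1)}$ for all $N\ge3$.

To state the main result, define
$$\Sigma(\beta)=\beta^2+2(p-1)(\beta-1)-(N-2)+\frac{(p-2)(N-1)}{\beta^2+N-1}.$$
For $p=2$ this is $(\beta+1)^2-(N+1)$, whose sign gives the dichotomy of [HT]. For $p\ge2$, $\Sigma$ has exactly one negative zero $-b_*$ (see §2), and
$$b_*=2p-1+\frac{N-3}{2p}+O(p^{-2})\qquad(p\to\infty).$$

**Theorem 3.** *For every $N\ge2$ there are constants $p_0(N)$ and $C_N$ such that the following hold for all $p\ge p_0(N)$.*

1. *For $\beta\le0$, we have $H=R^{p/2}$ if and only if $\beta\le-b_*$.*
2. *For $\beta\ge C_N\sqrt p$, we have $H=R^{p/2}$.*
3. *If $N\ge3$ and $C_N\le\beta\le\sqrt p/C_N$, then $H<R^{p/2}$.*

Thus, also in the plane, the first ray in (2) is replaced by the exact one, and the endpoint of the second drops from order $p$ to order $\sqrt p$. For $N\ge3$ this order is optimal. I do not compute $p_0(N)$, nor the value of $H$ where symmetry breaks.

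**Credit for ideas.** The passage to the cylinder follows [CM, HT]. Theorem 1 uses a homogeneous calibration, as Das [D] does in the plane. For $N=2$, the functions $G_0,G_1$ reduce to his polynomials, so the contribution of Theorem 1 is the case $N\ge3$. The first-harmonic instability test is of Felli–Schneider type, and its planar form is in [SY, D]. The main new ingredient is the nonlocal argument of §5. The quartic term it exploits is analogous to the remainder in the Bakry–Émery computation on the sphere.

## 2. The problem on the cylinder

It suffices to consider fields supported away from the origin. Indeed, write $u=\nabla\phi$ with $\phi(0)=0$. Finiteness of the right side of (1) and Taylor's theorem give an integer $m\ge0$ with $m+\beta>0$ and $|D^j\phi|\le C|x|^{m+1-j}$ near $0$, for $j\le2$. Cutting off $\phi$ at radius $r$ then changes both sides by $O(r^{p(m+\beta)})$.

Write $x=e^t\sigma$ with $\sigma\in S^n$, and $u=|x|^{-\beta}(a\sigma+w)$ with $w$ tangent to $S^n$. For functions and fields on the cylinder, $\nabla$ and $\operatorname{div}$ act on $S^n$. We write $\langle\cdot\rangle$ for the mean over $S^n$, $\|\cdot\|$ for the corresponding $L^2$ norm, and $I$ for the identity on the tangent space.

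The curl-free condition says that $\nabla w$ is symmetric and
$$\nabla a=w_t+kw. \tag{3}$$
In the polar frame, $|x|^{\beta+1}$ times the Jacobian matrix of $u$ is
$$A=\begin{pmatrix}a_t-\beta a&(w_t-\beta w)^T\\ w_t-\beta w&\nabla w+aI\end{pmatrix}.$$
With $v=(a,w)$, inequality (1) becomes $\int\langle|A|^p\rangle dt\ge H\int\langle|v|^p\rangle dt$.

### Upper bounds

Take $a=\chi(t/T)$ and $w=0$, with $\chi\in C_c^\infty(\mathbb R)$ and $T\to\infty$. This gives $H\le R^{p/2}$. Similarly, if $f(t,\sigma)$ is smooth and $1$-periodic in $t$, the potentials $|x|^k\chi(t/T)f$ give
$$H\int_0^1\langle|v|^p\rangle dt\le\int_0^1\langle|A|^p\rangle dt\qquad\text{for }a=f_t+kf,\quad w=\nabla f. \tag{4}$$

Let $\beta\le0$ and $f=1/k+\varepsilon\sigma_1$. Since $\nabla^2\sigma_1=-\sigma_1I$,
$$D:=|A|^2-R|v|^2=(\beta^2-n)\varepsilon^2(1-\sigma_1^2)-2n\varepsilon\sigma_1(1+k\varepsilon\sigma_1)+n\varepsilon^2\sigma_1^2 .$$
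Using $\langle\sigma_1^2\rangle=1/N$, we get
$$\tfrac2pR^{-q/2}\big\langle|A|^p-R^{p/2}|v|^p\big\rangle=\Big\langle|v|^qD+\frac{q}{4R}D^2\Big\rangle+O(\varepsilon^3)=\frac nN\,\Sigma\,\varepsilon^2+O(\varepsilon^3).$$
Hence $\Sigma<0$ implies $H<R^{p/2}$.

Let $p\ge2$ and $b=-\beta\ge0$. For $b\le2p-2$ we have $\Sigma\le-2(p-1)+q<0$. For $b\ge2p-2$ we have $d\Sigma/db\ge2(p-1)-q/(2b)\ge1$. So $b_*$ is well defined, $b_*>2p-2$, and the "only if" half of Theorem 3(1) is proved.

### Two differentiation formulas

Fix $\lambda>0$ and set $\rho=(a^2+\lambda|w|^2)^{1/2}$. Where $\rho>0$, put
$$\alpha=\frac a\rho,\quad y=\frac w\rho,\quad X=|y|^2,\quad \xi=\frac{a_t}\rho,\quad \eta=\frac{w_t}\rho,\quad B=\frac{\nabla w}\rho .$$
Let $J$ be a rank-one orthogonal projection with $XJ=y\otimes y$. Then $\alpha^2=1-\lambda X$ and
$$\frac{|A|^2}{\rho^2}-R=\xi^2-2\beta\alpha\xi+2|\eta|^2-4\beta\,y\cdot\eta+|B|^2+2\alpha\operatorname{tr}B+(2\beta^2-\lambda R)X. \tag{5}$$
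By (3), $\nabla\rho/\rho=\alpha(\eta+ky)+\lambda By$. For smooth $F$ and $j\ge1$, the chain rule gives
$$\rho^{-j}\partial_t\big(\rho^jF(X)\big)=(jF-2XF')(\alpha\xi+\lambda y\cdot\eta)+2F'\,y\cdot\eta, \tag{6}$$
$$\begin{aligned}\rho^{-j}\operatorname{div}\big(\rho^jF(X)\alpha y\big)={}&\alpha F\operatorname{tr}B+\alpha X\big(2\alpha^2F'+\lambda(j-2)F\big)\,J:B\\&+\big[F+\alpha^2((j-2)F-2XF')\big](y\cdot\eta+kX).\end{aligned} \tag{7}$$
The differentiated quantities are Lipschitz, and their derivatives vanish almost everywhere on $\{\rho=0\}$. We may therefore ignore that set.

## 3. Proof of Theorem 1

Take $\lambda=1$, so that $\rho=|v|$. Put
$$d_0=-\beta+2\mu+p-1,\qquad d_1=-\beta+p\mu+1,\qquad d=(1-X)d_0+Xd_1,$$
$$S=\begin{pmatrix}\alpha(q\mu X-\beta)&\frac d2y^T\\ \frac d2y&\alpha(I+qXJ)\end{pmatrix}.$$
By (6), (7) and $\beta+k=1$,
$$\rho^{p-1}S:A-\partial_t\Big(\rho^p\big(\mu X-\tfrac\beta p\big)\Big)-\operatorname{div}(\rho^p\alpha y)=\rho^p\big(R-(N+p\beta\mu)X\big)=R\rho^p.$$
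If $|S|^2\le R$, integration and Hölder's inequality give $H\ge R^{p/2}$.

We have
$$|S|^2=(1-X)\Big[R+2q\Big(1+\frac Np\Big)X+q^2(1+\mu^2)X^2\Big]+\frac X2d^2,$$
$$d^2=(1-X)d_0^2+Xd_1^2-X(1-X)q^2(\mu-1)^2 .$$
Therefore
$$2(R-|S|^2)=X\big[(1-X)G_0+XG_1-X(1-X)q^2(1+\mu)^2\big].$$
This is nonnegative under the hypothesis, because $G_0/X+G_1/(1-X)\ge(\sqrt{G_0}+\sqrt{G_1})^2$.

Finally, suppose $|\beta|\ge3(p+\sqrt N)$. Then $|d_0|,|d_1|\le\frac43|\beta|$. Hence $G_0\ge\frac29\beta^2-4p-2N-2\ge0$ and $G_1\ge\frac29\beta^2$. Also $|q(1+\mu)|\le p+\sqrt N\le\sqrt{G_1}$. ∎

## 4. Proof of Theorem 2

Here $\gamma=0$ and $N=p(\beta+1)$, and the hypothesis says $\beta\ge\max(2,p)$. Substitution gives
$$G_0=(\beta+1)^2-p^2+\frac{4(p-3)}\beta-\frac4{\beta^2}\ge5-4-1=0,$$
$$G_1=\beta^2+2\beta-2-\Big(p-1+\frac p\beta\Big)^2\ge2 .$$
Since $|q(1+\mu)|=|p-2|/\beta\le1$, Theorem 1 applies.

For the failure statement, let $d=0.97$ and $c=\sqrt d$. We first construct a smooth periodic function $\varphi$ with
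$$d(d+1)\varphi^2+2d\varphi'^2+\varphi''^2\le d+1,\qquad\max|\varphi'|>1. \tag{8}$$
For $0\le\theta\le\theta_0:=\frac\pi2+\arctan c$, set
$$Y=c^{-1}e^{-c\theta}(\cos\theta+c\sin\theta),\qquad r=(1+d)e^{-c\theta}\sin\theta .$$
Then $Y_\theta=-r/c$ and $r_\theta=(1+d)cY-2cr$, and $Y$ decreases from $1/c$ to $0$. Define $E(Y)$ by
$$2d\,E=(d+1)(1-d\,Y^2)-r^2.$$
Differentiation gives $E'(Y)=-2r$. Also $E(1/c)=0$ and
$$E(0)=\frac{d+1}{2d}\big(1-e^{-2c\theta_0}\big)>\frac{1.97}{1.94}\cdot0.99>1 .$$

Solve $\varphi'=\sqrt{E(\varphi)}$ with $\varphi(0)=0$. Then $\varphi''=-r$, so the first condition in (8) holds with equality. Near $\theta=0$ we have $E\asymp\theta^3$ and $|Y_\theta|\asymp\theta$. Thus $\varphi$ reaches $1/c$ in finite time, with zero slope. Extend it periodically by even and odd reflections, and mollify slightly. By convexity, (8) holds.

Now let $p\to\infty$ with $N=\lceil d\,p^2\rceil$, so that $\beta^2/n\to d$ and $k^2/n\to d$. Use $f=\varphi(\sqrt n\sigma_1)$ in (4). Then
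$$\nabla w+aI=n\varphi''\,\nabla\sigma_1\otimes\nabla\sigma_1+(k\varphi-\sqrt n\sigma_1\varphi')I.$$
Hence, uniformly on the sphere,
$$n^{-2}|A|^2=d(d+1)\varphi^2+2d\varphi'^2+\varphi''^2+O(|\sigma_1|)+o(1).$$
Since $\langle|\sigma_1|^p\rangle^{1/p}\le C\sqrt{p/N}\to0$, we get $\limsup n^{-1}\langle|A|^p\rangle^{1/p}\le\sqrt{d+1}$.

The variable $\sqrt n\sigma_1$ converges in law to a Gaussian, so $\liminf n^{-1/2}\langle|v|^p\rangle^{1/p}\ge\max|\varphi'|>1$. As $R/n\to d+1$, (4) gives $H<R^{p/2}$ for large $p$. ∎

## 5. The exact transition

From now on $N$ is fixed. The constants $C,c>0$, and those in $O(\cdot)$, depend only on $N$.

### 5.1. Estimates on the sphere

Let $0\le\psi\in C^1(S^n)$ with $\|\psi\|=1$. Let $\psi_1$ be its projection onto the first spherical harmonics, and put
$$\tau=\|\psi_1\|,\qquad \mathcal D=\|\nabla\psi\|^2-n\|\psi-\langle\psi\rangle\|^2\ge0,\qquad\mathcal R=\mathcal D+\tau^4 .$$
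For a measurable tangent field $U$ bounded by a multiple of $\psi$, put
$$\mathcal N(U)=\|U-\nabla\psi\|^2+\langle|U|^4\psi^{-2}\rangle .$$

**Lemma 4.**

- (a) $\langle\psi^r\log^2\psi\rangle\le\frac1n\|\nabla\psi\|^2+C\mathcal R$ *for* $|r-2|\le\frac1{2N}$.
- (b) $\langle|U|^2\log\psi\rangle\ge-C(\mathcal R+\mathcal N(U))$.
- (c) $\tau^4\le8\mathcal N(U)$.
- (d) *If $U\in C^1$, then* $\frac1n\|\operatorname{div}U\|^2\ge\|U\|^2-\|U-\nabla\psi\|^2+\mathcal D$.

*Proof.* Write $\psi=\langle\psi\rangle+\psi_1+\psi_2=1+\psi_1+g$. The first two positive eigenvalues of the sphere are $n$ and $2n+2$, so $\|\psi_2\|_{H^1}^2\le C\mathcal D$. Also $0\le1-\langle\psi\rangle\le\tau^2+\|\psi_2\|^2\le1$. Consequently
$$\|g\|_{H^1}^2\le C\mathcal R,\qquad\|g\|\le2,\qquad|\psi_1|+|\nabla\psi_1|\le C\tau\le C .$$

(a) Taylor's formula where $|g|\le1$, and the growth bound where $|g|>1$, give
$$\psi^r\log^2\psi\le(\psi_1+g)^2+(r-1)\psi_1^3+C\big(\psi_1^4+g^2+|g|^{2+1/N}\big).$$
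The cubic term has mean zero by oddness. Hölder's and Sobolev's inequalities give $\langle|g|^{2+1/N}\rangle\le C\|g\|^2_{H^1}\|g\|^{1/N}$. Finally, $\|\psi_1+g\|^2=\tau^2+\|g\|^2$ and $n\tau^2\le\|\nabla\psi\|^2$.

(b) Let $L$ be $\log\psi$ truncated to $[-1,1]$. Then
$$|U|^2(\log\psi-L)\ge-|U|^4\psi^{-2}-\mathbf 1_{\{\psi<1/e\}},\qquad \mathbf 1_{\{\psi<1/e\}}\le C(\psi_1^4+g^2).$$
Moreover $|L|\le1$ and $|L-\psi_1|\le C(\tau^2+|g|)$. Write $U=\nabla\psi_1+U'$, so that $\|U'\|^2\le C(\mathcal R+\mathcal N(U))$. Since $\langle|\nabla\psi_1|^2\psi_1\rangle=0$,
$$|\langle|U|^2L\rangle|\le C\big(\tau^4+\tau^2\|g\|+\tau(\tau+\|g\|)\|U'\|+\|U'\|^2\big)\le C(\mathcal R+\mathcal N(U)).$$

(c) We have $\tau\le\|U\|+\min(1,\|U-\nabla\psi\|)$. By Cauchy–Schwarz, $\|U\|^4\le\langle|U|^4\psi^{-2}\rangle$.

(d) Expand $\|\operatorname{div}U+n(\psi-\langle\psi\rangle)\|^2\ge0$ and integrate by parts. ∎

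### 5.2. Reduction to one sphere

Let $b=-\beta\ge b_*$, with $p$ large. If $b\ge2.5p$, then $|d_0|\le1.4b$, so $G_0\ge0.04b^2-4(p+N)\ge0$. Also $G_1\ge b^2/2\ge q^2(1+\mu)^2$, and Theorem 1 applies. We may therefore assume
$$\kappa:=b/p\in[1.9,\,2.5],\qquad\Sigma\ge0 .$$
Below, $o(\cdot)$ refers to $p\to\infty$ and is uniform in everything except $N$. Set
$$\nu=\frac{qn}R,\qquad\delta=\frac\nu k,\qquad s=p-\delta,\qquad\varepsilon=\frac2{sk},$$
$$\lambda=2-\frac{p-1}b,\qquad m=n+2,\qquad\Theta=\frac{k(s-2)/2+\lambda q}{m}.$$
Thus $\nu=O(p^{-1})$, $\delta=O(p^{-2})$, $\varepsilon\asymp p^{-2}$, $\lambda=2-1/\kappa+o(1)$ and $p^2/\Theta=2m/\kappa+o(1)$. We have the exact identity
$$\Sigma=2b^2-R-2k(s-1)-\nu+1. \tag{9}$$

Use this $\lambda$ in §2. Put $\psi=\rho^{s/2}$ and $M(t)=\langle\psi^2\rangle^{p/s}$, a compactly supported $C^1$ function. We shall prove that, for every $t$,
$$\mathcal E:=\tfrac2pR^{-q/2}\big\langle|A|^p-R^{p/2}|v|^p\big\rangle-\tfrac{2b}pM'(t)\ge0. \tag{10}$$
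Integration in $t$ then gives $H=R^{p/2}$.

If $M(t)=0$, (10) is trivial. Otherwise, multiply $u$ by a constant so that $\|\psi\|=1$ at this $t$. Then $M'=\frac ps\langle\partial_t\psi^2\rangle$.

For $\omega\ge0$, Young's inequality gives
$$\tfrac2pR^{-q/2}|A|^p\ge\omega|A|^2-\tfrac qpR\,\omega^{p/q}. \tag{11}$$
Take $\omega=\rho^{s-2}$, use (5) and (6), and drop $\xi^2$. This yields
$$\mathcal E\ge\langle\psi^2Q_0\rangle-R\langle K\rangle+\tfrac{2R}p\langle\rho^p-|v|^p\rangle, \tag{12}$$
where
$$Q_0=2|\eta|^2+2(p-1)\,y\cdot\eta+|B|^2+2\alpha\operatorname{tr}B+(2b^2-\lambda R)X,$$
$$K=\tfrac qp\rho^{s-2\delta/q}+\tfrac2p\rho^{s+\delta}-\rho^s .$$

Expand $K$ in the exponent about $s$, with the integral form of the second-order remainder. The constant and linear terms cancel. The remainders have total weight $\frac12\big(\frac qp\frac{4\delta^2}{q^2}+\frac2p\delta^2\big)=\delta^2/q$. Since $\log\rho=\frac2s\log\psi$ and $4R\delta^2/(qs^2)=n\nu\varepsilon^2$, Lemma 4(a) gives
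$$R\langle K\rangle\le\nu\varepsilon^2\big(\|\nabla\psi\|^2+C\mathcal R\big). \tag{13}$$

Define
$$h=\frac1{1+\Theta X},\qquad z=1-h,\qquad E=\{X\le p^{-3/2}\},$$
$$W=\varepsilon^{-1}\psi\,\alpha h\,y,\qquad U=\varepsilon^{-1}\psi\operatorname{sgn}(\alpha)\sqrt{1-pX}\;y\,\mathbf 1_E .$$
The field $W$ is $C^1$. We record that
$$Xh'=-zh,\qquad Xh=z/\Theta,\qquad X=z(\Theta^{-1}+X)\le z . \tag{14}$$
In particular, $X\le Cp^{-3/2}z$ on $E$, while $h=O(p^{-1/2})$ off $E$.

Since $|v|^2=\rho^2(1-(\lambda-1)X)$, Taylor's formula gives
$$\tfrac2p(\rho^p-|v|^p)\ge\rho^p(\lambda-1)X(1-pX)\mathbf 1_E=(\lambda-1)\varepsilon^2|U|^2\rho^\delta .$$
Now $\rho^\delta\ge1+\frac{2\delta}s\log\psi$ and $R\delta/s=O(1/p)$. By Lemma 4(b),
$$\tfrac{2R}p\langle\rho^p-|v|^p\rangle\ge R(\lambda-1)\varepsilon^2\|U\|^2-\tfrac Cp\varepsilon^2(\mathcal R+\mathcal N(U)). \tag{15}$$

Define $Q$ on $\{\psi>0\}$ by
$$\begin{aligned}\psi^2Q={}&\psi^2Q_0-2\operatorname{div}(\psi^2\alpha hy)-\nu\varepsilon^2|\nabla\psi|^2+R(\lambda-1)\varepsilon^2|U|^2\\&+\varepsilon^2\Big(|W|^2-2|W-\nabla\psi|^2-\tfrac1n(\operatorname{div}W)^2\Big).\end{aligned}$$
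Combining (12), (13), (15) and Lemma 4(d) for $W$, we obtain
$$\varepsilon^{-2}\mathcal E\ge\varepsilon^{-2}\langle\psi^2Q\rangle+\mathcal D+\|W-\nabla\psi\|^2-\tfrac Cp(\mathcal R+\mathcal N(U)). \tag{16}$$

### 5.3. The pointwise inequality

**Lemma 5.** *For large $p$, we have $Q\ge c\,p^2Xz$.*

*Proof.* Put $\zeta=(\alpha\eta+\lambda By)/k$. Then
$$\varepsilon\nabla\psi/\psi=\alpha y+\zeta,\qquad\varepsilon(\nabla\psi-W)/\psi=\alpha zy+\zeta,\qquad5|\zeta|^2\le40k^{-2}(|\eta|^2+z|B|^2).$$
For $F=h$, the square bracket in (7) is
$$P_j=h\big(1+\alpha^2(j-2+2z)\big)=(j-1)h+O(z)\qquad(j=s,\ s/2).$$
Apply (7) for these two values of $j$, and use $2|\alpha zy+\zeta|^2\le4z^2X+4|\zeta|^2$. The result is
$$Q\ge c_1|\eta|^2+c_2|B|^2+2\Pi\,y\cdot\eta+2\alpha Z:B+V-\frac1n\Lambda^2, \tag{17}$$
where $c_1=2-40k^{-2}$, $c_2=1-40k^{-2}z$, and
$$\begin{aligned}
\Pi&=p-1-P_s-\delta\alpha^2=(p+O(1))z,\\
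Z&=z(I+\theta J),\qquad\theta=2\alpha^2h-\lambda q/\Theta-\lambda\delta X,\\
\Lambda&=\alpha T:B+P_{s/2}(y\cdot\eta+kX),\\
T&=h\big(I-[2\alpha^2z-\lambda(\tfrac s2-2)X]J\big),\\
V&=X\big[2b^2-\lambda R-2kP_s-\nu\alpha^2+\alpha^2h^2-4z^2+R(\lambda-1)(1-pX)\mathbf 1_E\big].
\end{aligned}$$
By (9) and (14),
$$V=X\big[\Sigma+(2\kappa+o(1))p^2z-R(\lambda-1)\mathbf 1_{E^c}\big]. \tag{18}$$

If $X=0$, the lemma follows from $(\operatorname{tr}B)^2\le n|B|^2$. Assume $X>0$. The first five terms of (17) are minimized at $\eta_*=-\Pi y/c_1$ and $B_*=-\alpha Z/c_2$. Let $V_*$ be their minimum, and $\Lambda_*$ the value of $\Lambda$ there:
$$V_*=V-\frac{\Pi^2X}{c_1}-\frac{\alpha^2|Z|^2}{c_2},\qquad\Lambda_*=-\frac{\alpha^2}{c_2}T:Z+P_{s/2}X\Big(k-\frac\Pi{c_1}\Big).$$
Put also $T_*=n-\alpha^2|T|^2/c_2-P_{s/2}^2X/c_1$. If $T_*>0$, Cauchy–Schwarz gives
$$\tfrac1n\Lambda^2\le c_1|\eta-\eta_*|^2+c_2|B-B_*|^2+\Lambda_*^2/T_* .$$
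Therefore
$$Q\ge V_*-\Lambda_*^2/T_* . \tag{19}$$

*Off $E$.* Here $h=o(1)$ and $0\le P_{s/2}\le ph$. By (14), $T_*=n-o(1)$, while $\Lambda_*$ and $Z$ are $O(1)$. Since $R(\lambda-1)=(\kappa^2-\kappa+o(1))p^2$ and $p^2X\ge\sqrt p$, (18) and (19) give
$$Q\ge\big(3\kappa-\kappa^2-\tfrac12-o(1)\big)p^2X\ge\tfrac12p^2X .$$

*On $E$.* Here $pX=o(z)$. Thus
$$\frac{\alpha^2}{c_2}=1+o(z),\qquad T=h\big(I-(2+o(1))zJ\big),$$
$$\theta=2-\frac{\lambda q}\Theta-2z+o(z),\qquad P_{s/2}=h\big(\tfrac s2-1+O(z)\big).$$
By the definition of $\Theta$,
$$m':=m-\frac{\lambda q}\Theta=\frac{k(s-2)}{2\Theta}.$$
The two terms of $\Lambda_*$ are therefore
$$-hz\big[m'-4z(1+h)+o(z)\big]\qquad\text{and}\qquad zm'\Big[1-\frac z{2\kappa}+o(z)\Big].$$
Their parts of first order in $z$ cancel exactly. Using also $p^2X=(2m/\kappa+o(1))z/h$ and $\Sigma\ge0$, we find
$$\Lambda_*=z^2(\Lambda_0+o(1)),\qquad T_*=z(T_0+o(1)),\qquad V_*\ge\frac{z^2}h(V_0-o(1)),$$
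where
$$\begin{aligned}
\Lambda_0&=m\Big(1-\frac1{2\kappa}\Big)+4h(1+h)&&\le\ 0.8n+1.6+4h+4h^2,\\
T_0&=n(1+h)+4h^3-\frac{mh}{4\kappa}&&\ge\ n(1+h/2)+4h^3,\\
V_0&=m\Big(4-\frac z\kappa\Big)-h\big(n-1+(1+2h)^2\big)&&\ge\ 3n+z(6+8h+4h^2).
\end{aligned}$$

Two elementary estimates finish the proof. First,
$$4T_0-\Lambda_0\ge1.6-2h-4h^2+16h^3>0.$$
For $h\ge\frac12$ this follows from $16h^3\ge2h+4h^2$. For $h\le\frac12$ it follows from $16h^3-4h^2\ge-h/4$.

Second, since $hz\le\frac14$ and $zh^3\le\frac{27}{256}$,
$$\begin{aligned}V_0-4hz\Lambda_0&\ge2.2+z(6+1.6h-12h^2-16h^3)\\&=2.2+z^2(6+7.6h-4.4h^2)-20.4\,zh^3>0.04 .\end{aligned}$$
As $\Lambda_0>0$, these give $V_0-hz\Lambda_0^2/T_0>0.04$. By (19), $Q\ge0.03\,z^2/h\ge c\,p^2Xz$. ∎

### 5.4. End of the proof of Theorem 3(1)

Put
$$\mathcal S=\varepsilon^{-2}p^2\langle\psi^2Xz\rangle+\mathcal D+\|W-\nabla\psi\|^2 .$$
By (14) and $\varepsilon^{-2}\asymp p^4$, we have pointwise
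$$\frac{|W|^4}{\psi^2}\le C\varepsilon^{-2}p^2\psi^2Xz,\qquad\frac{|U|^4}{\psi^2}\le C\varepsilon^{-2}p^{5/2}\psi^2Xz,\qquad|U-W|^2\le C\varepsilon^{-2}\psi^2Xz .$$
Lemma 4(c), applied to $W$, gives $\mathcal R\le C\mathcal S$. Also $\mathcal N(U)\le C\sqrt p\,\mathcal S$. Thus (16) and Lemma 5 give
$$\varepsilon^{-2}\mathcal E\ge(c-Cp^{-1/2})\,\mathcal S\ge0$$
for large $p$. This proves (10). ∎

## 6. The positive side

### Proof of Theorem 3(2)

Let $\varepsilon>0$ now be a small constant depending on $N$. Assume $p\ge1/\varepsilon$ and $\beta\ge\sqrt p/\varepsilon$. Take $\lambda=1$, and redefine
$$\Theta=\Big(\frac p{\varepsilon\beta}\Big)^3,\qquad h=(1+\Theta X)^{-1/3},\qquad z=1-h^3,$$
$$g=\frac p\beta h,\qquad\Omega=\exp\Big(\frac p2\int_0^Xg\Big).$$
Since $Xg^3\le\varepsilon^3$ and $X\le1$, all of $Xg$, $Xg^2$ and $Xg^3$ are at most $\varepsilon$. So is $g/p$. Furthermore,
$$\beta^2Xg\ge p\beta z/\Theta\ge z/\varepsilon,\qquad\int_0^Xg\le\tfrac32Xg .$$
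The last inequality holds because $X^{1/3}g$ is increasing.

Apply (11) with $\omega=\rho^q\Omega$. Since $\Omega\ge1$, it is enough to show that
$$\widetilde Q:=\frac{|A|^2}{\rho^2}-R\Omega^{2/q}+\frac1{\rho^p\Omega}\Big[\frac{2\beta}p\partial_t(\rho^p\Omega)-2\operatorname{div}(\rho^p\Omega h\alpha y)\Big]\ge0 .$$
By (5)–(7),
$$\begin{aligned}\widetilde Q={}&\xi^2-2\beta Xg\alpha\xi+2|\eta|^2+2\Pi\,y\cdot\eta+|B|^2+2\alpha Z:B\\&+(\beta^2-n)X+2(\beta-1)PX-R(\Omega^{2/q}-1),\end{aligned}$$
where now
$$\begin{aligned}
P&=h\big(1+\alpha^2(q-pXg+\tfrac23z)\big)=\beta g\big(\alpha^2(1-Xg)+O(1/p)\big),\\
\Pi&=-\beta+\beta g\alpha^2-P=-\beta(1+O(\varepsilon)),\\
Z&=(1-h)I-h\big(\alpha^2(pXg-\tfrac23z)+qX\big)J .
\end{aligned}$$
The bounds above give
$$|Z|^2\le C(z+\beta^2X^2g^4+\beta^2X^2g^2)\le C\varepsilon\beta^2Xg,\qquad\Omega^{2/q}-1\le(\tfrac32+C\varepsilon)Xg .$$
Completing the squares in $\xi$, $\eta$ and $B$, we obtain
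$$\widetilde Q\ge\beta^2X\big[1-\tfrac12+2g-\tfrac32g-C\varepsilon(1+g)\big]\ge0$$
for small $\varepsilon$. ∎

### Proof of Theorem 3(3)

On $\mathbb R_\tau\times\mathbb R^n_y$, with $n\ge2$, let $L=1-\partial_\tau$. We claim that some real $\varphi\in C_c^\infty$ satisfies
$$\max(L^2\varphi-\Delta_y\varphi)<\max L\varphi . \tag{20}$$

Suppose not. Then $L^2\varphi-\Delta_y\varphi\mapsto L\varphi(0)$ is a well-defined linear functional dominated by the supremum. By the Hahn–Banach and Riesz theorems, there is a finite positive measure $\mathfrak m$ with
$$L\varphi(0)=\int(L^2\varphi-\Delta_y\varphi)\,d\mathfrak m.$$
By cutting off, this identity extends to $\varphi=e^{i(\omega\tau+\zeta\cdot y)}$. It gives
$$\int e^{i(\omega\tau+\zeta\cdot y)}d\mathfrak m=\frac{1-i\omega}{(1-i\omega)^2+|\zeta|^2}=\int_0^\infty e^{i\omega\tau}e^{-\tau}\cos(\tau|\zeta|)\,d\tau .$$
So the $\tau$-marginal of the positive measure $(1+\cos y_1)(1+\cos y_2)\,\mathfrak m$ has density
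$$e^{-\tau}\big(1+2\cos\tau+\cos(\sqrt2\,\tau)\big)\qquad(\tau>0).$$
This is negative near $\tau=\pi$, a contradiction. Thus (20) holds.

After multiplying $\varphi$ by a small positive constant, we can choose $m_1,m_2$ with
$$0\le\max G<m_1<m_2<\max L\varphi,\qquad G:=L^2\varphi-\Delta_y\varphi+\tfrac12|D_y^2\varphi|^2 .$$
Let $\vartheta$ be normal coordinates near a point of $S^n$. For large $\beta$, use in (4) the function
$$f=k^{-1}\big(1+\beta^{-2}\varphi(\beta t,\beta^{3/2}\vartheta)\big),$$
repeated with period $1$ in $t$. Then
$$a=1+\beta^{-2}L\varphi+O(\beta^{-3}),\qquad a_t-\beta a=-\beta-\beta^{-1}L^2\varphi+O(\beta^{-2}),$$
$$w=O(\beta^{-3/2}),\qquad w_t=O(\beta^{-1/2}),\qquad\nabla w=-D_y^2\varphi+O(\beta^{-1}).$$
Consequently,
$$|A|/\sqrt R=1+\beta^{-2}G+O(\beta^{-3}),\qquad|v|=1+\beta^{-2}L\varphi+O(\beta^{-3}).$$

Fix a box containing the support of $\varphi$, and rescale it to the cylinder. Outside this box, $|A|=\sqrt R\,|v|$. For $\beta\ge C$, we have $|A|/\sqrt R\le1+m_1\beta^{-2}$ on the whole box, and $|v|\ge1+m_2\beta^{-2}$ on a fixed positive fraction of it. Hence $\int_0^1\langle|A|^p-R^{p/2}|v|^p\rangle dt<0$ once $p\ge C\beta^2$. By (4), $H<R^{p/2}$. ∎
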